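\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ga}{\Gamma}
\newcommand{\royal}{\mathcal{R}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}

\begin{document}
\title[$\Gamma$-inner functions and real polynomials]
{Rational $\Gamma$-inner functions by way of real polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closed symmetrized bidisc
\[
\Ga=\{(z+w,zw):|z|\le 1,\ |w|\le 1\}
\]
has a M\"obius band for its distinguished boundary. Agler, Lykova and Young
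proved that a rational $\Ga$-inner function of degree $n$ is extreme exactly
when its boundary curve meets the edge of this band more than $n/2$ times,
with multiplicities. We give a short proof in which both implications come
from asking when one rational function is bounded on the real line. The same
setting gives their theorems on counting and prescribing royal nodes, each
by factoring a real polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The finite Blaschke products are the rational functions that send the open
unit disc $\D$ into its closure $\D^-$ and the unit circle $\T$ into $\T$.
Interpolation problems from robust control call for their counterparts with
values in the \emph{closed symmetrized bidisc}
\[
\Ga=\{(z+w,zw):z,w\in\D^-\}.
\]
The place of the circle is taken by the distinguished boundary of $\Ga$,
which by \cite[Theorem 2.4]{AY04} is the M\"obius band
\begin{equation}\label{bG}
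b\Ga=\{(z+w,zw):z,w\in\T\}.
\end{equation}
Thus a pair $h=(s,p)$ of rational functions is called a \emph{rational
$\Ga$-inner function} if $h(\D)\subset\Ga$ and $h(\T)\subset b\Ga$. Its
\emph{degree} is the number of times that the loop $h|_\T$ winds round the
band.

The edge of the band lies on the \emph{royal variety}
$\royal=\{(s,p)\in\C^2:s^2=4p\}$, and the zeros of $4p-s^2$ in $\D^-$ are
called the \emph{royal nodes} of $h$. As in \cite[Definition 3.6]{ALY18}, a
zero of order $\ell$ is a node of \emph{multiplicity} $\ell$ if it lies in
$\D$, and of multiplicity $\ell/2$ if it lies in $\T$. Nodes are always
counted and listed with multiplicity. If $4p-s^2$ vanishes identically, the
number of nodes on $\T$ is taken to be $\infty$.

Agler, Lykova and Young \cite[Theorems 1.1--1.3]{ALY18} established three
main results about these functions. The first counts the nodes.

\begin{theorem}\label{A}
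Let $h$ be a nonconstant rational $\Ga$-inner function of degree $n$. Unless
$h(\D^-)=\royal\cap\Ga$, the number of royal nodes of $h$ is $n$.
\end{theorem}

The second says that the nodes can be assigned together with the zeros
of~$s$.

\begin{theorem}\label{B}
Let $n=2k_0+k_1\ge1$, let $\al_1,\dots,\al_{k_0}\in\D$, let
$\tau_1,\dots,\tau_{k_1}\in\T$ and let
$\si_1,\dots,\si_n\in\D^-\setminus\{\tau_1,\dots,\tau_{k_1}\}$. Then some
rational $\Ga$-inner function $(s,p)$ of degree $n$ has $\si_1,\dots,\si_n$
as its list of royal nodes and
$\al_1,\dots,\al_{k_0},\tau_1,\dots,\tau_{k_1}$ as the list of zeros of $s$
in $\D^-$, with multiplicities.
\end{theorem}

The third has the hardest proof and is our principal concern. Call $h$
\emph{extreme} (the term in \cite{ALY18} is $s$-extreme) if it cannot be
written as $th_1+(1-t)h_2$ with $0<t<1$ and with distinct rational
$\Ga$-inner functions $h_1,h_2$.

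\begin{theorem}\label{C}
Let $h$ be a rational $\Ga$-inner function of degree $n$, and let $k$ be the
number of its royal nodes on $\T$. Then $h$ is extreme precisely when
$2k>n$.
\end{theorem}

In \cite{ALY18} the two implications of Theorem \ref{C} are treated by
different methods. For $2k\le n$ a perturbation of $h$ is constructed and
estimated, with one formula for even $n$ and another for odd $n$. For $2k>n$
multiplicities are interpreted as orders of contact with the edge of $b\Ga$,
and orders of contact of three curves are compared in a chart on the band
\cite[Lemmas 5.4, 5.11 and 5.12]{ALY18}. Both arguments start from a
fractional representation of $h$ which is derived from
\cite[Corollary 6.10]{ALY13}. Alsalhi and Lykova \cite{AL} later adapted the
approach of \cite{ALY18} to the tetrablock, obtaining analogues of Theorems
\ref{A} and \ref{B} and of the case $2k\le n$.

Here we replace the disc by a half-plane, sending to infinity a boundary
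point which is not a royal node. The functions with a given second component
then correspond to the real polynomials $E$ such that $|E|\le2|D|$ on $\R$,
for a fixed polynomial $D$. Such an $E$ can be moved both ways in the
direction of a real polynomial $g$ exactly when $gD/(4|D|^2-E^2)$ is bounded
on $\R$, and this says that $g$ has degree at most $n$ and has $2k$ specified
zeros. Theorem \ref{C} follows, with no charts, orders of contact or
distinction of parity.

Seen in this way, Theorem \ref{C} is a weighted form of a theorem of Konheim
and Rivlin \cite{KR}: in the unit ball of the real polynomials of degree at
most $n$, with the supremum norm on $[-1,1]$, the extreme points are those
that take the values $\pm1$ more than $n$ times on the interval, with
multiplicities. See \cite{Rack} for trigonometric polynomials and \cite{Dy}
for complex ones. The zero count in Section \ref{sec5} follows their idea,
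and the use of an inequality $|g|\le1-|f|$ to perturb a function $f$ is
familiar from the unit ball of $H^\infty$ \cite[Chapter 9]{Hof}. From
\cite{ALY18} we keep the idea of a common denominator for $s$ and $p$, the
royal polynomial, and the observation that $p$ is unchanged in a convex
decomposition. Sections \ref{sec3} and \ref{sec4} follow the strategy of
that paper, shortened by the change of variable.

None of these results is assumed. Besides the description \eqref{bG} of
$b\Ga$, we use only the maximum principle, the fundamental theorem of algebra
and elementary properties of finite Blaschke products.

\section{$\Ga$-inner functions on a half-plane}\label{sec2}

On putting $z=\omega e^{i\theta}$ and $w=\omega e^{-i\theta}$ in \eqref{bG}
we see that, for each $\omega\in\T$,
\begin{equation}\label{segment}
(s,\omega^2)\in b\Ga\quad\Longleftrightarrow\quad s/\omega\in[-2,2].
\end{equation}
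In particular the maps $(s,p)\mapsto(ts,p)$, $0\le t\le1$, deform $b\Ga$
onto its central circle $\{0\}\times\T$. The degree of a rational
$\Ga$-inner function $(s,p)$ is therefore the winding number of $p|_\T$,
that is, the degree of the finite Blaschke product $p$.

To recognize a $\Ga$-inner function it suffices to look at boundary values.
This is a known consequence of the polynomial convexity of $\Ga$
\cite{AY04}; we include a direct proof.

\begin{lemma}\label{max}
If $h=(s,p)$ is rational, has no poles in $\D^-$ and maps $\T$ into $b\Ga$,
then $h(\D)\subset\Ga$.
\end{lemma}

\begin{proof}
For $m\ge1$ let $N_m$ be the polynomial such that $N_m(z+w,zw)=z^m+w^m$. On
$\T$ we have $|N_m\circ h|\le2$ and $|p|=1$. Fix $\la\in\D$ and write
$h(\la)=(z+w,zw)$ with $|z|\ge|w|$. By the maximum principle, $|zw|\le1$ and
$|z^m+w^m|\le2$ for all $m$. If $|z|>1$, the first inequality gives $|w|<1$,
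and then the second fails for large $m$.
\end{proof}

Choose a point $\zeta\in\T$ and introduce the variable
\[
x=i\,\frac{\zeta+\la}{\zeta-\la}.
\]
This carries $\D$ to the open upper half-plane $\Pi$, the set
$\T\setminus\{\zeta\}$ to $\R$, and $\zeta$ to $\infty$. It does not affect
rationality, orders of zeros or convex combinations of functions. From now on
we work in the variable $x$, and functions and points keep their names.

For rational $f$ let $f^*(x)=\overline{f(\bar x)}$. Call a polynomial
\emph{stable} if it has no zeros in $\Pi\cup\R$. The Blaschke products of
degree $n$ are the functions $c\prod_{j=1}^n(x-a_j)/(x-\bar a_j)$ with
$c\in\T$ and $a_j\in\Pi$. Equivalently, they are the quotients $D^*/D$ with
$D$ stable of degree $n$, as one sees by taking
$D=c^{-1/2}\prod_j(x-\bar a_j)$. For such a $D$ define the convex set
\[
K_D=\{E\in\R[x]:|E|\le2|D|\text{ on }\R\}.
\]
As $D$ varies, the following statement describes all rational $\Ga$-inner
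functions of degree $n$. It is the half-plane version of
\cite[Proposition 2.2]{ALY18}.

\begin{proposition}\label{model}
Let $D$ be a stable polynomial of degree $n$ and let $E$ be a rational
function. Then
\begin{equation}\label{form}
h=(s,p)=\left(\frac ED,\frac{D^*}D\right)
\end{equation}
is $\Ga$-inner if and only if $E\in K_D$.
\end{proposition}

\begin{proof}
On $\R$ we have $p=\omega^2$ and $s/\omega=E/|D|$, where $\omega=|D|/D$. By
\eqref{segment}, therefore, $h(\R)\subset b\Ga$ if and only if $E$ is
real-valued and $|E|\le2|D|$ on~$\R$.

Suppose that $h$ is $\Ga$-inner. Then $E=sD$ has no poles in $\Pi\cup\R$.
Being real on $\R$, it equals $E^*$, and so it has no poles in the lower
half-plane either. Hence $E$ is a real polynomial, and $E\in K_D$.

Conversely, let $E\in K_D$. Then $\deg E\le n$, so $h$ has no poles in
$\Pi\cup\R\cup\{\infty\}$. It maps $\R$, and by continuity also $\infty$,
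into $b\Ga$. Now apply Lemma \ref{max}.
\end{proof}

\section{Counting the royal nodes}\label{sec3}

Let $h$ be a rational $\Ga$-inner function of degree $n$, written in the form
\eqref{form}. Its \emph{royal polynomial} is the real polynomial
\begin{equation}\label{royal}
R=4DD^*-E^2=D^2(4p-s^2).
\end{equation}
Unless $4p-s^2$ vanishes identically there are only finitely many royal
nodes, and we are free to choose $\zeta$ different from all of them.

\begin{theorem}\label{count}
If $\zeta$ is not a royal node of $h$, then $h$ has exactly $n$ royal nodes
$\si_1,\dots,\si_n\in\Pi\cup\R$, and for some $c>0$
\begin{equation}\label{factor}
R(x)=c\prod_{j=1}^n(x-\si_j)(x-\bar\si_j).
\end{equation}
\end{theorem}

\begin{proof}
The function $R/D^2=4p-s^2$ is finite and nonzero at $\infty$, so
$\deg R=2n$. Since $R=4|D|^2-E^2\ge0$ on $\R$, its leading coefficient is
positive, its real zeros have even order, and its other zeros come in
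conjugate pairs. Thus \eqref{factor} holds for some $\si_j\in\Pi\cup\R$. As
$D$ is stable, $R$ and $4p-s^2$ vanish to the same order at each point of
$\Pi\cup\R$. A zero of order $\ell$ occurs among the $\si_j$ exactly $\ell$
times if it is in $\Pi$ and $\ell/2$ times if it is in $\R$, which is its
multiplicity as a royal node.
\end{proof}

Theorem \ref{A} follows. Indeed, in the remaining case $4p=s^2$ we have
$h=(2f,f^2)$, where $f=s/2$ is a nonconstant finite Blaschke product. Such an
$f$ maps the closed disc onto itself, and so the image of $h$ is
$\{(2z,z^2):z\in\D^-\}=\royal\cap\Ga$.

\section{Functions with given royal nodes and zeros}\label{sec4}

Take data as in Theorem \ref{B}, and choose $\zeta$ different from all the
given points. The next result contains Theorem \ref{B} and, like
\cite[Theorem 4.8 and Proposition 4.9]{ALY18}, supplies every solution.

\begin{theorem}\label{construct}
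For $t\in\R\setminus\{0\}$ let
\[
E=t\prod_{j=1}^{k_0}(x-\al_j)(x-\bar\al_j)\prod_{j=1}^{k_1}(x-\tau_j),
\qquad
R=\prod_{j=1}^n(x-\si_j)(x-\bar\si_j).
\]
There is a stable polynomial $D$ of degree $n$, unique up to a unimodular
factor, such that $4DD^*=E^2+R$. The resulting functions $(E/D,D^*/D)$ are
exactly the functions with the properties required in Theorem~{\rm\ref{B}}.
\end{theorem}

\begin{proof}
The real polynomial $E^2+R$ has degree $2n$, and it is strictly positive on
$\R$ because no $\si_j$ equals any $\tau_i$. It therefore has $n$ zeros in
the open lower half-plane, and its other zeros are their conjugates. A stable
$D$ satisfies $4DD^*=E^2+R$ just when it has these $n$ zeros and its leading
coefficient has modulus $\frac12\sqrt{1+t^2}$.

Since $R\ge0$ on $\R$ we have $E\in K_D$, and so $(s,p)=(E/D,D^*/D)$ is
$\Ga$-inner of degree $n$. The functions $s=E/D$ and $4p-s^2=R/D^2$ have the
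required zeros in $\Pi\cup\R$. Neither vanishes at $\infty$, since $\deg E=n$
and $\deg R=2n$.

Conversely, write any solution in the form \eqref{form}, and scale its $E$
and $D$ by a common positive constant so that $c=1$ in \eqref{factor}. Then
$4DD^*-E^2$ is the given $R$. Moreover $E$ has the stated form, because a
real polynomial is determined up to a real factor by its zeros in
$\Pi\cup\R$.
\end{proof}

\section{Convexity and extreme functions}\label{sec5}

\begin{proof}[Proof of Theorem {\rm\ref{C}}]
Unless $4p-s^2$ vanishes identically, choose $\zeta$ not to be a royal node
of $h=(s,p)$. Write $h$ in the form \eqref{form}.

Suppose that $h=th_1+(1-t)h_2$ with $0<t<1$ and $h_1,h_2$ rational and
$\Ga$-inner. All three second components are unimodular on $\R$, so they
coincide, by strict convexity of the disc. By Proposition \ref{model}, then,
$h$ fails to be extreme if and only if $E$ is not an extreme point of $K_D$,
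that is, if and only if $E\pm g\in K_D$ for some nonzero $g\in\R[x]$. For
real numbers $\max|a\pm b|=|a|+|b|$, and so the condition $E\pm g\in K_D$
reads
\begin{equation}\label{key}
|g|\le2|D|-|E|=\frac{R}{2|D|+|E|}\qquad\text{on }\R.
\end{equation}

If $R=0$ this forces $g=0$, so $h$ is extreme, in agreement with $k=\infty$.
Otherwise $R$ is given by \eqref{factor}. The denominator in \eqref{key} lies
between $2|D|$ and $4|D|$. Hence some positive multiple of $g$ satisfies
\eqref{key} if and only if
\[
\frac{gD}{R}\quad\text{is bounded on }\R,
\]
that is, has no pole on $\R$ or at $\infty$. Since $D$ has no real zeros, the
absence of real poles means that $g$ is divisible by
\[
W(x)=\prod_{j:\,\si_j\in\R}(x-\si_j)^2,
\]
a real polynomial of degree $2k$. Since $\deg D=n$ and $\deg R=2n$, the
absence of a pole at $\infty$ means that $\deg g\le n$. A nonzero real
multiple of $W$ of degree at most $n$ exists if and only if $2k\le n$.
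\end{proof}

\begin{remark}
The proof identifies all directions in which $h$ can be moved both ways. When
$2k\le n$ they are the pairs $(qW/D,0)$ with $q\in\R[x]$ and
$\deg q\le n-2k$. Consequently, in the convex set of rational $\Ga$-inner
functions with second component $p$, the smallest face containing $h$ has
dimension $\max\{0,\,n+1-2k\}$.
\end{remark}

\begin{example}
Take $\zeta=1$, $D=(x+i)^2$ and $E=2$. Then $R=4x^2(x^2+2)$, so that $n=2$,
$k=1$ and $W=x^2$. The polynomial $g=2x^2$ satisfies \eqref{key}. In the
variable $\la$ the corresponding decomposition is
\[
\bigl(-\tfrac12(1-\la)^2,\ \la^2\bigr)
=\tfrac12\bigl(2\la,\ \la^2\bigr)+\tfrac12\bigl(-1-\la^2,\ \la^2\bigr).
\]
Both functions on the right are extreme: the first takes its values in
$\royal$, and the second has the two royal nodes $\pm1$ on $\T$.
\end{example}

\end{document}
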